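\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Twist}{Twist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title{Nielsen realization for sphere twists in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

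\begin{document}

\begin{abstract}
Chen and Tshishiku determined which groups of sphere twists on a closed oriented $3$-manifold are realized by diffeomorphisms. We extend their theorem to every dimension $n\ge3$, for connected sums of sphere bundles over the circle, aspherical manifolds, and spherical space forms whose groups are $3$-manifold groups. A group of twists is realizable exactly when its rank is at most $n-2$, $(n-1)/2$, $(n-3)/4$ or $0$, according to which summands occur. We also solve the problem for all compact $3$-manifolds, allowing boundary, non-orientability and twists about projective planes. There a nontrivial group of twists is realizable if and only if it is cyclic and the manifold admits a circle action.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold, and write $\Mod(M)=\pi_0\Diff(M)$. Diffeomorphisms need not preserve an orientation or fix the boundary pointwise. A subgroup $G<\Mod(M)$ is \emph{realizable} if $\Diff(M)\to\Mod(M)$ has a homomorphic section over $G$. Deciding which finite subgroups have this property is the Nielsen realization problem.

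Chen--Tshishiku \cite{CT}, correcting and extending work of Zimmermann \cite{Zi}, solved this problem for groups of sphere twists on a closed oriented $3$-manifold. They showed that a nontrivial such group is realizable precisely when it is cyclic and the manifold is a connected sum of lens spaces and copies of $S^1\times S^2$. Their proof rests on the equivariant sphere theorem, which is special to dimension $3$. We extend their result to all dimensions, and in dimension $3$ we remove the hypotheses ``closed'' and ``oriented''.

Call a closed manifold of dimension $n\ge3$ \emph{standard} if it is given as a connected sum
\begin{equation}\label{eq:sum}
M=B_1\#\cdots\#B_k\#P_1\#\cdots\#P_\ell ,
\end{equation}
where each $B_j$ is one of the two linear $S^{n-1}$-bundles over $S^1$, and each $P_i$ is either aspherical or a space form $S^n/\Gamma_i$ with $1\ne\Gamma_i<\Orth(n+1)$. Every closed orientable $3$-manifold is standard, by the prime decomposition and Perelman's work \cite{MT}. Let $\Twist(M)<\Mod(M)$ be generated by the twists about the $k$ fibers and the $\ell$ spheres that cut off the $P_i$. It is an elementary abelian $2$-group of rank at least $k$. For $n=3$ it contains every sphere twist (see \S\ref{sec:twists}).

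The irreducible summands of the representation of $\Gamma_i$ on $\R^{n+1}$ have a common dimension $d(\Gamma_i)$. Let $m$ be the least common multiple of these numbers, with $m=1$ if there are no space forms. Then $m=1$ if all the space forms are projective spaces, and $m\le2$ if all are lens spaces. More generally, $m$ divides $4$ if and only if every $\Gamma_i$ is the fundamental group of a spherical $3$-manifold. This last condition is automatic when $n=3$ or $n$ is even. Define
\[
r(M)=\begin{cases}
0&\text{if some $P_i$ is aspherical,}\\
n-2&\text{if no $P_i$ is aspherical and $m=1$,}\\
\frac{n+1}{m}-1&\text{if no $P_i$ is aspherical and $m>1$.}
\end{cases}
\]

\begin{mainthm}
Let $M$ be a standard manifold of dimension $n\ge3$. Assume that $m$ divides $4$ or that some $P_i$ is aspherical. For a subgroup $G<\Twist(M)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is realizable.
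\item[(b)] $G$ acts faithfully on $M$ by homeomorphisms, with each $g\in G$ acting by a map in the homotopy class of $g$.
\item[(c)] $\rank G\le r(M)$.
\end{enumerate}
\end{mainthm}

For $n=3$ and $M$ orientable, $r(M)$ is $1$ for connected sums of lens spaces and copies of $S^1\times S^2$, and is $0$ otherwise. So this case is the theorem of \cite{CT}. For $M=\#_k(S^1\times S^{n-1})$, a subgroup of $\Twist(M)\cong(\Z/2)^k$ is realizable if and only if its rank is at most $n-2$.

Without the assumption on $m$ we obtain two bounds that do not meet. Define $R(M)$ by the formula for $r(M)$, with $\gcd(m,4)$ in place of $m$. For every standard $M$ we prove
\begin{equation}\label{eq:bounds}
\rank G\le r(M)\ \Longrightarrow\ \text{(a)}\ \Longrightarrow\ \text{(b)}\ \Longrightarrow\ \rank G\le R(M).
\end{equation}
The assumption in the Main Theorem says that $r(M)=R(M)$.

\p{Application to compact 3-manifolds}
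For any compact connected $3$-manifold $M$, let $\Twist(M)$ be generated by the twists about all spheres and all two-sided projective planes in its interior. A \emph{projective chain} is a connected manifold obtained from finitely many copies of $\RP^2\times[0,1]$ by attaching $1$-handles, with at most one attaching disk in each boundary component.

\begin{theorem}\label{thm:three}
Let $M$ be a compact connected $3$-manifold, possibly non-orientable and possibly with boundary. For a nontrivial subgroup $G<\Twist(M)$ the following are equivalent.
\begin{enumerate}
\item $G$ is realizable.
\item $G$ is cyclic and $M$ admits a nontrivial smooth circle action.
\item $G$ is cyclic and $M$ is a connected sum of lens spaces, $S^2$-bundles over $S^1$, copies of $\RP^2\times S^1$, balls, solid tori, and projective chains.
\end{enumerate}
\end{theorem}

Our construction also gives a negative answer to the question at the end of \cite[\S5]{CT}, which asks whether realizations are unique up to conjugacy.

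\begin{corollary}\label{cor:many}
Each nontrivial element of $\Twist(\#_k(S^1\times S^2))$ is represented by at least $k$ pairwise non-conjugate involutions.
\end{corollary}

\p{Smooth and topological actions}
In dimension $3$, finite topological actions can be approximated by smooth ones, by Pardon \cite{Par}. The equivalence of (a) and (b) uses no smoothing. We prove the obstruction directly for arbitrary actions by homeomorphisms, including wild ones.

\p{Related work}
The survey \cite{survey} describes what is known about Nielsen realization in dimension $3$. Bregman--Tshishiku \cite{BT} show that a finite group of mapping classes of a closed oriented reducible $3$-manifold preserves a filling sphere system up to isotopy. The closed manifolds in Theorem \ref{thm:three}(3) are those that admit a circle action with fixed points, by Raymond \cite{Ra}. In higher dimensions, Mecchia--Zimmermann \cite{MZ} study finite isometry groups of Schottky handlebodies. These act conformally on $\#_k(S^1\times S^{n-1})$, and for such actions the bound $n-2$ is linear algebra.

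\p{About the proof of the Main Theorem}
For the obstruction we lift the action to the universal cover so that it commutes with the deck group. This idea of Borel is also used in \cite{CT}. We then pass to the end compactification, which replaces cutting along invariant spheres. Ends of universal covers of connected sums were used to study periodic maps by Bloomberg \cite{Bl}. Aspherical summands are excluded by a degree argument of the kind in Donnelly--Schultz \cite{DS}. In their absence the compactification is $S^n$, and each $\Gamma_i$ acts freely on the fixed set of each subgroup of $G$. This forces congruences on the dimensions of the fixed sets, and Borel's formula turns them into a bound on the rank.

For the construction we start from an action of a connected group and alter a finite subgroup inside the necks. The alteration generalizes the involution of $S^1\times S^2$ used in \cite{CT}, which goes back to Tollefson \cite{To}.

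\p{Section outline}
Section \ref{sec:twists} concerns twists, and \S\ref{sec:smith} contains the Smith theory. The last and first implications in \eqref{eq:bounds} are proved in \S\ref{sec:obstruct} and \S\ref{sec:construct}; the middle one is trivial. Theorem \ref{thm:three} is proved in \S\ref{sec:three}.

\section{Twists and the twist group}\label{sec:twists}

\subsection{Twists and their lifts}
Let $S\times[0,1]$ be embedded in the interior of $M^n$, where $S=S^{n-1}$, or $n=3$ and $S=\RP^2$. A loop $\phi$ in $\SO(n)$ that equals the identity near its endpoints defines a diffeomorphism of $M$, given by $(x,t)\mapsto(\phi(t)x,t)$ on this collar and by the identity elsewhere. Its mapping class depends only on $[\phi]\in\pi_1\SO(n)=\Z/2$. For the nontrivial loop it is the \emph{twist} $\tau_S$, and $\tau_S^2=1$.

We use the following model for \eqref{eq:sum}. Choose $2k+\ell$ disjoint smooth embeddings of $D^n$ in $S^n$, and one in each $P_i$. Remove the open disks, and attach $k+\ell$ \emph{necks} $S^{n-1}\times[0,1]$ using the given parametrizations of the boundary spheres. The group $\Twist(M)$ is generated by the twists in the necks.

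Write $\pi=\pi_1(M)$ for the deck group of the universal cover $\wt M$. Call an action of a group $G$ on $M$ \emph{central} if it is faithful and lifts to an orientation-preserving action of $G$ on $\wt M$ that commutes with $\pi$.

\begin{lemma}\label{lem:lift}
Suppose that no nontrivial central element of $\pi$ preserves the orientation of $\wt M$. Let $G$ be a group of homeomorphisms of $M$, each homotopic to a product of twists through maps of the pair $(M,\partial M)$. Then the action of $G$ is central.
\end{lemma}

\begin{proof}
The preimage of a collar $S\times[0,1]$ is a union of copies of $S^{n-1}\times[0,1]$. (The nontrivial loop in a two-sided $\RP^2$ reverses orientation, so it is nontrivial in $\pi$.) Twisting in all of them gives a lift that commutes with $\pi$, preserves orientation, and is the identity on $\partial\wt M$. Hence every product of twists has such a lift.

Starting there, lift a homotopy to $g\in G$. The lifted homotopy is $\pi$-equivariant and therefore proper. So it ends at an orientation-preserving lift $\wt g$ that commutes with $\pi$. Two lifts of $g$ with these properties differ by an orientation-preserving central element of $\pi$, so they are equal. Thus $g\mapsto\wt g$ is a homomorphism.
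\end{proof}

\begin{remark}[Size of the twist group]
For standard $M$ the twists in the $k$ nonseparating necks are independent, by the usual framing argument (compare \cite{BBP}). Since $\wt M$ is spin, the fundamental group of the oriented frame bundle of $TM\oplus\det TM$ is a central extension of $\pi$ by $\langle z\rangle\cong\Z/2$. The twist $\tau_S$ acts on it by $\gamma\mapsto\gamma z^{\gamma\cdot S}$. A nonempty product of these $k$ twists thus induces a nontrivial automorphism covering the identity of $\pi$. It is not inner, because $\pi$ is centerless or infinite cyclic.
\end{remark}

\subsection{Generators in dimension 3}
In this subsection $M$ is a compact $3$-manifold. Here $\tau_S$ depends only on the isotopy class of $S$, since $\Diff(S^2)\simeq\Orth(3)$ and $\Diff(\RP^2)\simeq\SO(3)$. To \emph{puncture} a manifold is to remove finitely many open balls, possibly none. We use the following consequence of the work of Epstein \cite{Ep}, Livesay \cite{Li,Ru} and Perelman \cite{MT}.

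\begin{theorem}\label{thm:finite}
A compact connected $3$-manifold with finite fundamental group is a punctured spherical space form or a punctured $\RP^2\times[0,1]$.
\end{theorem}

The next two lemmas are familiar for spheres; compare \cite{Mc} and \cite[\S2]{CT}.

\begin{lemma}\label{lem:rotate}
Let $Z\subset M$ be a compact connected $3$-dimensional submanifold whose boundary consists of components of $\partial M$ and of interior spheres or projective planes $S_1,\dots,S_j$. If $Z$ is a punctured $S^3$, $\RP^3$ or $\RP^2\times[0,1]$, then $\tau_{S_1}\cdots\tau_{S_j}=1$.
\end{lemma}

\begin{proof}
Placing the punctures on the axis of a rotation gives a circle action on $Z$ that restricts to the standard rotation on each $S_i$. Rotate $Z$ through the angle $\theta$, and let the angle decrease to zero across an outer collar of each $S_i$. As $\theta$ runs from $0$ to $2\pi$, this is an isotopy from the identity to the product of the twists.
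\end{proof}

\begin{lemma}\label{lem:generate}
Let $\Sigma\subset M$ be a finite disjoint union of properly embedded disks, spheres and two-sided projective planes.
\begin{enumerate}
\item $\Twist(M)$ is generated by twists about surfaces disjoint from $\Sigma$. In particular it is an elementary abelian $2$-group.
\item If the pieces obtained by cutting along $\Sigma$ have finite fundamental groups, then $\Twist(M)$ is generated by the twists about their boundary components, pushed into the interiors of the pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be a sphere or two-sided projective plane transverse to $\Sigma$. Each circle of $S\cap\Sigma$ is two-sided in both surfaces, so it bounds a disk in both. Let $D\subset\Sigma$ be an innermost disk. A regular neighborhood of $S\cup D$ is a once-punctured $S\times[0,1]$. One of its boundary components is parallel to $S$, and the other two meet $\Sigma$ in fewer circles than $S$ does. Apply Lemma \ref{lem:rotate} and induct. Taking $\Sigma$ to be a single closed surface shows that every twist is central in $\Twist(M)$.

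(2) Let $S$ lie in a piece. As the piece has finite fundamental group, $S$ separates it, and by van Kampen's theorem one side $Z$ has $\pi_1Z=\pi_1S$. Apply Theorem \ref{thm:finite} and Lemma \ref{lem:rotate} to $Z$.
\end{proof}

Closed aspherical or spherical $3$-manifolds are irreducible and contain no two-sided projective planes. So part (1), applied to the middle spheres of the necks, and Lemma \ref{lem:rotate} show that our two definitions of $\Twist(M)$ agree for standard $3$-manifolds.

\section{Finite group actions on generalized spheres}\label{sec:smith}

Cohomology in this section and the next is \v Cech cohomology. A \emph{generalized $r$-sphere} is a compact metrizable $r$-dimensional cohomology manifold over $\F_2$ that has the mod $2$ cohomology of $S^r$. It is empty if $r=-1$, and has two points if $r=0$. Products and open subsets of cohomology manifolds are cohomology manifolds, and they satisfy Poincar\'e duality \cite[Chs.\ I, II]{Bo}.

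\subsection{Fixed sets}

\begin{theorem}[Smith, Borel, Liao]\label{thm:smith}
Let $G$ be a finite elementary abelian $2$-group acting on a generalized $n$-sphere.
\begin{enumerate}
\item The fixed set of each $H<G$ is a generalized sphere, of some dimension $n(H)\le n$.
\item $n-n(G)=\sum_H\big(n(H)-n(G)\big)$, summed over the subgroups of index $2$.
\item The fixed set of an orientation-preserving involution of $S^n$ has even codimension.
\end{enumerate}
\end{theorem}

See \cite[Chs.\ IV, V, XIII]{Bo} and \cite{Lia}.

\begin{lemma}\label{lem:rank}
Let $G\ne1$ be a finite elementary abelian $2$-group of orientation-preserving homeomorphisms of $S^n$. Then $\rank G\le n-n(G)-1$. If an integer $e\ge1$ divides $n(H)+1$ for all $H<G$, then $\rank G\le(n-n(G))/e$.
\end{lemma}

\begin{proof}
For a nontrivial character $\chi:G\to\{\pm1\}$ put $n_\chi=n(\ker\chi)-n(G)\ge0$. Let $N$ be the real representation containing each $\chi$ with multiplicity $n_\chi$. By Theorem \ref{thm:smith}(2) it has dimension $n-n(G)$. For $g\ne1$, apply the same formula to $G/\langle g\rangle$ acting on the fixed set of $g$, and subtract. The result is
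\[
n-n(\langle g\rangle)=\sum_{\chi(g)=-1}n_\chi .
\]
The left side is even. It is positive, because a proper closed subset of $S^n$ has no cohomology in degree $n$. So $N$ embeds $G$ in the diagonal subgroup of $\SO(n-n(G))$, which gives the first bound. Since $N$ is faithful, at least $\rank G$ of the $n_\chi$ are nonzero. If all are multiples of $e$, the second bound follows.
\end{proof}

\subsection{Free actions}
Let $\Gamma$ be a finite group that acts freely and orthogonally on a sphere. We use two facts from Wolf's classification \cite[Ch.\ 7]{Wo}. The irreducible real representations of $\Gamma$ that are free on the unit sphere all have the same dimension $d(\Gamma)$. If $|\Gamma|>2$, each of them has an invariant orthogonal complex structure. In particular the integer $m$ is $1$ or even.

\begin{proposition}\label{prop:free}
Let $e\in\{2,4\}$ divide $d(\Gamma)$. If $\Gamma$ acts freely on a generalized $r$-sphere $F$ with $r\ge1$, then $e$ divides $r+1$.
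\end{proposition}

For manifolds, restrictions of this kind are due to Milnor \cite{Mi} and Lee \cite{Lee}; see also Nakaoka \cite{Na}. Our fixed sets need not be manifolds, so we give a proof that uses only duality.

\begin{proof}
Let $\Lambda=\Z/2^j$ with $j\ge2$. By the coefficient sequences, a space with the mod $2$ cohomology of $S^r$ also has the $\Lambda$-cohomology of $S^r$. Fix a generator $\mu$ of $H^r(F;\Lambda)$.

\p{Step 1: the configuration space}
Let $C=F\times F\setminus\Delta$ be the complement of the diagonal, with projections $p_1,p_2:C\to F$. The group $H^*_c(C;\F_2)=H^*(F\times F,\Delta;\F_2)$ is $\F_2$ in degrees $r$ and $2r$, and is zero otherwise. By duality, $C$ has the cohomology of $S^r$.

For $1\ne a\in\Gamma$ the map $x\mapsto(x,ax)$ is a section of $p_1$. Hence $p_1^*\mu$ generates $H^r(C;\Lambda)$, and $p_2^*\mu=\epsilon\, p_1^*\mu$ for some $\epsilon\in\Lambda$. Pulling back by the sections gives $a^*\mu=\epsilon\mu$ for all $a\neq1$. As $|\Gamma|>2$, some product of two nontrivial elements is nontrivial. Thus the unit $\epsilon$ satisfies $\epsilon^2=\epsilon$, and $\epsilon=1$.

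\p{Step 2: $r$ is odd}
The class $\xi=\mu\times1-1\times\mu$ vanishes on $C$ by Step 1. It also vanishes on $\Delta$, and hence on a neighborhood of $\Delta$. Therefore $\xi^2=0$. If $r$ is even, then $\xi^2=-2\,\mu\times\mu$. But $\mu\times\mu$ generates $H^{2r}(F\times F;\Lambda)\cong\Lambda$, a contradiction. So $r+1=2s$, which settles the case $e=2$. From now on $e=4$.

\p{Step 3: there are $a,b\in\Gamma$ with $a^2\ne1$ and $bab^{-1}=a^{-1}$}
A Sylow $2$-subgroup $T$ of $\Gamma$ is cyclic or generalized quaternion, and in the second case the claim is clear. In the first case $\Gamma=O\rtimes T$ with $|O|$ odd, by Burnside's transfer theorem. If $T$ centralized $O$, every irreducible complex representation of $\Gamma$ would have odd degree, contradicting $4\mid d(\Gamma)$. So some $b\in T$ induces an automorphism of $O$ of order $2$. Take $a=x^{-1}bxb^{-1}$ for any $x\in O$ that does not commute with $b$.

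In both cases $b$ is a noncentral element of $T$. The only involution in $\Gamma$ acts as $-I$ in a free representation, so it is central. Thus $b$ has order $2^j$ with $j\ge2$. We use this $j$ to define $\Lambda$.

\p{Step 4: $s$ is even}
Let $Z=\Z/2^j$ act on a space with the $\Lambda$-cohomology of $S^r$, fixing a chosen generator of $H^r$. In the spectral sequence of the Borel construction, this generator transgresses to a class in $H^{2s}(Z;\Lambda)\cong\Lambda$. The class is natural for equivariant maps that respect the generators.

Let $\kappa$ be the class for $(F,\mu)$, with $1\in Z$ acting by $b$. This action is free, so the equivariant cohomology is that of the quotient, which vanishes in degree $r+1$. Hence $\kappa$ generates $H^{2s}(Z;\Lambda)$. Put $z=b^{2^{j-1}}$ and $u=1+2^{j-1}$. If $1\in Z$ acts by $b^u=bz$ instead, the class is $u^s\kappa$, because the automorphism $u$ of $Z$ acts on $H^{2s}(Z;\Lambda)$ by $u^s$.

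Now let $1\in Z$ act on $C$ by $B(y,y')=(by',by)$. Define $\alpha,\beta:F\to C$ by
\[
\alpha(x)=(ax,a^{-1}x),\qquad \beta(x)=(x,zx).
\]
Then $\alpha\circ b=B\circ\alpha$ and $\beta\circ b^u=B\circ\beta$. By Step 1, both maps pull $p_1^*\mu$ back to $\mu$, and so $B$ fixes $p_1^*\mu$. Naturality gives $\kappa=u^s\kappa$. Since $u$ has order $2$ in $\Lambda^\times$, the integer $s$ is even.
\end{proof}

\section{Obstructions to realization}\label{sec:obstruct}

The last implication in \eqref{eq:bounds} follows from a statement that does not mention twists.

\begin{theorem}\label{thm:obstruct}
Let $M$ be a standard manifold whose fundamental group has infinitely many ends. If a finite elementary abelian $2$-group $G$ has a central action on $M$ by homeomorphisms, then $\rank G\le R(M)$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem: obstruction]
Assume (b). If $M$ is $S^n$ or a single $P_i$, then $\Twist(M)$ is trivial. If $M$ is a single $B_j$ or is $\RP^n\#\RP^n$, then $\Twist(M)$ is cyclic (in the second case the two necks are parallel), and $R(M)=n-2\ge1$. In all other cases $\pi$ is a free product with trivial center and infinitely many ends. Then Lemma \ref{lem:lift} and Theorem \ref{thm:obstruct} give $\rank G\le R(M)$.
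\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruct}]
We may assume $G\neq1$.

\p{Step 1: no summand is aspherical}
Suppose $P=P_i$ is aspherical. The collapse map $c:M\to P$ is nonzero on $H^n(-;\F_2)$. Fix $1\ne g\in G$. The group $\pi\times\langle g\rangle$ acts properly on $\wt M$. Let $\psi:\pi\times\langle g\rangle\to\pi_1P$ be $c_*$ on the first factor and trivial on the second. Since $\pi_1P$ is torsion free, $\psi$ kills all point stabilizers. Thus $\wt M/\ker\psi\to M/\langle g\rangle$ is a principal $\pi_1P$-bundle, and its pullback to $M$ is classified by $c$. It follows that $c$ factors up to homotopy through the quotient map $q:M\to M/\langle g\rangle$.

However, $q^*=0$ on $H^n(-;\F_2)$. Indeed, the fixed set $M^g$ is a proper closed subset of $M$, so $H^n(M^g;\F_2)=0$. Hence $H^n(M/\langle g\rangle;\F_2)$ is generated by classes supported in small disks of the manifold $(M\setminus M^g)/\langle g\rangle$. Each of these pulls back to twice the generator of $H^n(M;\F_2)$, which is zero. This is a contradiction.

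\p{Step 2: compactifying}
Now $\wt M$ is a union of punctured $n$-spheres, glued in the pattern of a locally finite tree. Embed these pieces in $S^n$ one after another, each inside the appropriate hole of its predecessor, so that the diameters of the holes tend to zero. This identifies $\wt M$ with $S^n\setminus E$ for a compact totally disconnected set $E$, and identifies $S^n$ with the end compactification of $\wt M$. The set $E$ is the space of ends of the tree, and it is infinite.

The action of $\pi\times G$ extends to $S^n$. Each element of $G$ commutes with the cocompact group $\pi$, so it moves points of $\wt M$ a bounded distance. Therefore $G$ fixes $E$ pointwise, and $n(H)\ge n(G)\ge1$ for all $H<G$.

Each $\Gamma_i<\pi$ fixes a vertex of the tree and acts freely on the edges, so it acts freely on $E$. Thus it acts freely on $S^n$. Since it commutes with $G$, it preserves the fixed set of every $H<G$.

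\p{Step 3: counting}
Lemma \ref{lem:rank} gives $\rank G\le n-2$, which is the claim when $m=1$. If $m>1$, then $e=\gcd(m,4)$ is $2$ or $4$ and divides some $d(\Gamma_i)$. By Proposition \ref{prop:free}, $e$ divides $n(H)+1$ for every $H<G$. In particular $n(G)\ge e-1$. Lemma \ref{lem:rank} now gives $\rank G\le(n+1)/e-1=R(M)$.
\end{proof}

\section{Construction of realizations}\label{sec:construct}

It remains to prove the first implication in \eqref{eq:bounds}.

\begin{theorem}\label{thm:construct}
If $M$ is standard, then every subgroup of $\Twist(M)$ of rank at most $r(M)$ is realizable.
\end{theorem}

The following lemma applies both to standard manifolds and to compact $3$-manifolds. It requires no knowledge of the relations among the twists.

\begin{lemma}\label{lem:alter}
Let a connected Lie group $K$ act smoothly on $M$. Suppose $\Twist(M)$ is generated by the twists in disjoint invariant collars $S_j\times[0,1]$, $1\le j\le q$. Suppose that on each collar $K$ acts by $g(x,t)=(\lambda(g)x,t)$, where $\lambda:K\to\SO(n)$ is faithful and fixes a nonzero vector. Then every $G<\Twist(M)$ that is isomorphic to a subgroup of $K$ is realizable.
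\end{lemma}

\begin{proof}
Identify $G$ with a subgroup of $K$. This gives an action of $G$ by diffeomorphisms isotopic to the identity. The surjection $(\Z/2)^q\to\Twist(M)$ splits, so there are homomorphisms $\omega_j:G\to\Z/2$ with $g=\prod_j\tau_{S_j}^{\omega_j(g)}$ for all $g\in G$. It suffices to alter the action inside one collar $S\times[0,1]$ so that the class of each $g$ is multiplied by $\tau_S^{\omega(g)}$, for a prescribed $\omega:G\to\Z/2$.

Choose an orthonormal basis $v_1,\dots,v_n$ with $\lambda(g)v_i=(-1)^{\chi_i(g)}v_i$ and $\chi_n=0$. Since $\lambda$ is faithful, $\omega=\sum_{i\in J}\chi_i$ for some $J\subset\{1,\dots,n\}$. By adding or removing $n$, we may assume $|J|$ is even. Let $A\in\SO(n)$ negate the $v_i$ with $i\in J$ and fix the others. Choose a smooth path $A_t$ in $\SO(n)$ from $I$ to $A$, constant near its ends. Define a new action on the collar by
\[
g(x,t)=\big(A_t\lambda(g)A_t^{-1}x,\ t\big).
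\]
As $A$ commutes with $\lambda(G)$, this agrees with the old action near both ends. So it extends to a smooth action on $M$.

The new and old maps for $g$ differ by the diffeomorphism associated to the loop $A_t\lambda(g)A_t^{-1}\lambda(g)^{-1}$. The class of this loop in $\pi_1\SO(n)=\{\pm1\}$ is the commutator of lifts of $A$ and $\lambda(g)$ to $\Spin(n)$. Put $L=\{i:\chi_i(g)=1\}$. The lifts are the Clifford products $\pm\prod_{i\in J}v_i$ and $\pm\prod_{i\in L}v_i$. Both have even length, so their commutator is $(-1)^{|J\cap L|}=(-1)^{\omega(g)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
We may assume that no $P_i$ is aspherical. If $m=1$, let $K=\SO(n-1)$ act on the second summand of $\R^{n+1}=\R^2\oplus\R^{n-1}$.

If $m>1$, group the irreducible summands for each $\Gamma_i$ into blocks of dimension $m$. Each block has an invariant complex structure. After conjugating each $\Gamma_i$ in $\Orth(n+1)$, we may therefore assume that they all preserve a decomposition
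\[
\R^{n+1}=W_0\oplus W_1\oplus\cdots\oplus W_{r(M)},\qquad W_j=\C^{m/2},
\]
and act complex linearly on each block. Let $K=(S^1)^{r(M)}$ act by scalars on $W_1,\dots,W_{r(M)}$ and trivially on $W_0$.

In both cases $K$ is connected, contains $(\Z/2)^{r(M)}$, commutes with every $\Gamma_i$, and fixes a subspace of dimension at least $2$. So $K$ acts on $S^n$ with infinitely many fixed points, and the action descends to each $P_i$. At these fixed points and their images, the tangent representation is one and the same $\lambda:K\to\SO(n)$. It is faithful and fixes a nonzero vector.

Choose disjoint equivariant embeddings of $(D^n,\lambda)$, with $2k+\ell$ in $S^n$ and one in each $P_i$. Since $\lambda$ commutes with a reflection, we can choose their orientations freely. By the disk theorem \cite{Pal}, after conjugating the actions we may assume that they are the embeddings used to build $M$. The action then extends over the necks as a product, and Lemma \ref{lem:alter} applies.
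\end{proof}

This proves \eqref{eq:bounds} and the Main Theorem.

\begin{proof}[Proof of Corollary \ref{cor:many}]
Here $K=\SO(2)$. Place the two ends of each neck consecutively along the fixed circle in $S^3$. Since $M$ is orientable, the direction of rotation orients the fixed set. So the short arc between the two ends of each neck closes up through that neck, and the involution in $K$ has $k+1$ fixed circles.

Alter the involution in $j$ of the necks, where $1\le j\le k$. The matrix $A$ negates $v_3$, so each alteration interchanges the endpoints of the two fixed arcs at one end of the neck. This joins a short circle to the long one. We obtain an involution with $k+1-j$ fixed circles that represents a nontrivial twist.

Finally, all nontrivial elements of $\Twist(M)$ are conjugate in $\Mod(M)$. Indeed $\Twist(M)\cong H^1(M;\F_2)$ equivariantly, and every automorphism of $H^1(M;\F_2)$ is induced by a diffeomorphism; see \cite{BBP}.
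\end{proof}

\begin{question}
Suppose $M$ has no aspherical summand and $m$ does not divide $4$. Can a subgroup of $\Twist(M)$ of rank greater than $r(M)$ be realizable?
\end{question}

\section{Twists on compact 3-manifolds}\label{sec:three}

In this section $M$ is a compact connected $3$-manifold. Call $M$ \emph{rotational} if it is a connected sum of the manifolds listed in Theorem \ref{thm:three}(3). We deduce the theorem from the following three statements.

\begin{lemma}\label{lem:dichotomy}
Suppose $\Twist(M)\ne1$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is a punctured $S^2$-bundle over $S^1$ or a punctured $\RP^2\times S^1$, and $|\Twist(M)|=2$.
\item[(ii)] $\pi$ has infinitely many ends, and no nontrivial central element of $\pi$ preserves orientation.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:three-obstruct}
Assume {\rm(ii)}. Let $1\ne G<\Diff(M)$ be a finite elementary abelian $2$-group whose elements are isotopic to (possibly empty) products of twists. Then $|G|=2$ and $M$ is rotational.
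\end{proposition}

\begin{proposition}\label{prop:three-construct}
If $M$ is rotational, then $M$ has an effective circle action, and every cyclic subgroup of $\Twist(M)$ is realizable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Proposition \ref{prop:three-construct}, (3) implies (1) and (2). In case (i) of Lemma \ref{lem:dichotomy}, (3) holds, so assume (ii). Given (1), apply Proposition \ref{prop:three-obstruct} to the realization of each nontrivial finite subgroup of $G$. Given (2), make the circle action effective and apply the proposition to its subgroup of order $2$. Either way we obtain (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
Choose $S$ with $\tau_S\ne1$. It splits $\pi$ over the finite group $\pi_1S$. Let $Z$ be a component of $M$ cut along $S$.

If $S$ separates, then $[\pi_1Z:\pi_1S]\ge3$. For otherwise Theorem \ref{thm:finite} shows that $Z$ is a punctured $S^3$, $\RP^3$ or $\RP^2\times[0,1]$, and then $\tau_S=1$ by Lemma \ref{lem:rotate}.

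If $S$ does not separate and $\pi_1Z=\pi_1S$, then $Z$ is a punctured $S\times[0,1]$, so $M$ is as in (i). Twists about boundary-parallel spheres are trivial, so $\tau_S$ generates $\Twist(M)$ by Lemma \ref{lem:generate}(2).

In the remaining cases every vertex of the Bass--Serre tree has valence at least $3$. Then $\pi$ has infinitely many ends, and its center acts trivially on the tree. So the center lies in $\pi_1S$, which has no nontrivial orientation-preserving element.
\end{proof}

For Proposition \ref{prop:three-obstruct} we need a consequence of classical $3$-manifold theory \cite{He}.

\begin{lemma}\label{lem:vfree}
A compact connected irreducible $3$-manifold $Q$ with virtually free fundamental group is a spherical space form, or is $\RP^2\times S^1$, or is obtained from balls and copies of $\RP^2\times[0,1]$ by attaching $1$-handles.
\end{lemma}

\begin{proof}
Cut $Q$ along disks until the boundary is incompressible. The pieces are irreducible and have virtually free groups. Such a group contains no infinite closed surface group, so each piece is a ball or has only projective planes in its boundary. Cut the pieces of the second kind along a maximal family of disjoint two-sided projective planes, none parallel to another or to the boundary. The family is finite by Kneser--Haken finiteness.

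Let $Y$ be a resulting piece. It is irreducible, and all its two-sided projective planes are boundary parallel. By the projective plane theorem \cite{Ep}, the boundary components generate $\pi_2Y$ as a $\pi_1Y$-module. Let $Y'$ be the closed manifold obtained by capping off a component of the orientation cover of $Y$. Then $\pi_2Y'=0$. Its group is virtually free, so $Y'$ is not aspherical, and hence $\pi_1Y$ is finite. By Theorem \ref{thm:finite}, $Y$ is a space form or $\RP^2\times[0,1]$. Copies of the latter glued end to end give $\RP^2\times[0,1]$ or $\RP^2\times S^1$. Regluing along the disks finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three-obstruct}]
By Lemma \ref{lem:lift} the action is central. By the proof of that lemma, $\wt g$ is the end of a lifted isotopy whose initial map is the identity on $\partial\wt M$. In particular $G$ preserves every component of $\partial\wt M$.

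\p{Step 1: the boundary}
Let $\Sigma$ be a component of $\partial M$ with $\chi(\Sigma)\le0$. Since $G$ is a finite group of diffeomorphisms, it acts faithfully on $\Sigma$. Give $\Sigma$ an invariant flat or hyperbolic metric, and fix $g\ne1$. Lift the isotopy from the identity to $g|_\Sigma$ to the universal cover $\wt\Sigma$. It ends at a nontrivial isometry $\bar g$ that commutes with $\pi_1\Sigma$. This is impossible in the hyperbolic case. So $\Sigma$ is flat and $\bar g$ is a nonzero translation.

Then $\bar g^2$ is a nontrivial central element of $\pi_1\Sigma$. The map $\wt\Sigma\to\wt M$ intertwines $\bar g$ with the involution $\wt g$, so this element is trivial in $\pi$. Thus every component of $\partial M$ has $\chi\ge0$, and if $\chi=0$ the center of its group does not inject into $\pi$.

\p{Step 2: reduction to a closed orientable manifold}
Let $\pi^+<\pi$ be the orientation-preserving subgroup, and put $M^+=\wt M/\pi^+$. The group $G$ acts on $M^+$ and preserves each boundary component. By Step 1 and the loop theorem, these components are spheres and compressible tori, and $G$ acts on the tori by translations.

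Fill each sphere with a ball. Fill each torus with a solid torus whose meridian bounds a disk in $M^+$. The result is a closed orientable manifold $N$ with $\pi_1N=\pi^+$. The action extends to $N$, since finite actions on $S^2$ are conjugate to linear ones and translations extend over any solid torus filling. The extended action is central: each $\wt g$ extends to a lift on $\wt N\supset\wt M$, and the required relations between lifts hold on $\wt N$ because they hold on $\wt M$.

The manifold $N$ is standard and $\pi^+$ has infinitely many ends. Theorem \ref{thm:obstruct} gives $1\le\rank G\le R(N)\le1$. So $|G|=2$, and $N$ is a connected sum of lens spaces and copies of $S^1\times S^2$. Hence $\pi$ is virtually free, and the finite subgroups of $\pi^+$ are cyclic.

\p{Step 3: the prime summands}
Let $Q$ be a prime summand of $M$ that is not an $S^2$-bundle over $S^1$. Then $Q$ is irreducible, and Lemma \ref{lem:vfree} applies. If $Q$ is closed, it is a lens space or $\RP^2\times S^1$ by Step 2.

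If $Q$ is built from balls and $1$-handles alone, then $\chi(\partial Q)\ge0$ forces it to be a ball, a solid torus or a solid Klein bottle. In the last case the center of $\pi_1(\partial Q)$ injects into $\pi_1Q<\pi$, which Step 1 forbids.

Otherwise we can absorb each ball, together with one handle, into a copy of $\RP^2\times[0,1]$. So $Q$ is built from copies of $\RP^2\times[0,1]$ and $1$-handles. Suppose a component of $\partial Q$ involves $v$ projective planes and $h$ handles. It is connected, so $h\ge v-1$, and its Euler characteristic is $v-2h\ge0$. Hence $(v,h)$ is $(1,0)$ or $(2,1)$, and $Q$ is a projective chain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three-construct}]
Each summand has an effective circle action with a one-dimensional fixed set. On a lens space use $(z,w)\mapsto(z,e^{i\theta}w)$, and on a ball use a rotation. On the $S^2$-bundles, on $\RP^2\times S^1$ and on $D^2\times S^1$, rotate the fibers. (For the twisted bundle, take the monodromy to be reflection in the equator.) On a projective chain, rotate each $\RP^2$ and center the attaching disks at the isolated fixed points. The action then extends over the handles. This loses no generality, because any two embeddings of a disk in $\RP^2$ are isotopic.

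At an interior fixed point the tangent representation is the standard rotation of $\R^3$, which commutes with a reflection. So we can form the connected sum equivariantly, with any choice of orientations. This gives an effective circle action on $M$.

Let $\Sigma$ consist of the connected sum spheres, one fiber in each of the fibered summands above, and the cocores of the handles in the chains. We choose these to be disjoint and invariant. The complementary pieces have finite fundamental groups. Their boundary components can be pushed in to invariant spheres and projective planes with disjoint invariant collars. On these collars the action is the standard rotation, since that is the only effective circle action on $S^2$ or $\RP^2$ up to conjugacy. By Lemma \ref{lem:generate}(2), the twists in these collars generate $\Twist(M)$. Now apply Lemma \ref{lem:alter} with $K=S^1$.
\end{proof}

\end{document}
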